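\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{Universal Curvature Bounds for Area-Minimizing Currents Mod($p$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that area-minimizing currents modulo $p$ of dimension $n\ge2$ satisfy an interior $L^2$ bound on the second fundamental form if and only if $p\le3$ or the codimension is one. Whenever the bound holds, it requires no hypothesis on the mass. For $p=2$ we also bound the derivative of the second fundamental form in $L^1$. This strengthens a theorem of Lihn, who proved the $L^2$ bound for $p=2$ with a constant depending on the mass.
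\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be an $n$-dimensional area-minimizing current mod($p$) without boundary in a ball of $\R^{n+m}$. Write $A_M$ for the second fundamental form of its regular part, and set $A_M$ and $\nabla A_M$ equal to zero elsewhere. For $p=2$, Lihn \cite{Lihn} proved that $\int_{B_1}|A_M|^2\,d|M|\le C(n,m,\Lambda)$ provided $|M|(B_8)\le\Lambda$. We remove the mass hypothesis and decide the question for every modulus.

\begin{thm}\label{main}
Let $n\ge2$, $m\ge1$ and $p\ge2$ be integers.
\begin{itemize}
\item[(i)] If $p\le3$ or $m=1$, every $n$-dimensional area-minimizing current mod$(p)$ without boundary in $B_8\subset\R^{n+m}$ satisfies
\[
\int_{B_1}|A_M|^2\,d|M|\le C(n,m,p).
\]
\item[(ii)] If $p\ge4$ and $m\ge2$, there is no such bound, even for smooth embedded minimizers of uniformly bounded mass.
\end{itemize}
\end{thm}

For $p=2$ we also control one more derivative at the scale-critical exponent.

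\begin{thm}\label{gradient}
Every area-minimizing current mod$(2)$ of dimension $n\ge2$ without boundary in $B_8\subset\R^{n+m}$ satisfies
\[
\int_{B_1}\big(|A_M|^2+|\nabla A_M|\big)\,d|M|\le C(n,m).
\]
If $m\ge2$, neither exponent can be increased.
\end{thm}

Below density two, no minimizing or stability assumption is needed.

\begin{thm}\label{stationary}
Let $n\ge2$ and $\theta<2$. If $M$ is a stationary integral $n$-varifold in $B_8\subset\R^{n+m}$ with $|M|(B_r(x))\le\theta\omega_nr^n$ whenever $B_r(x)\subset B_8$, then $\int_{B_1}|A_M|^2\,d|M|\le C(n,m,\theta)$. This fails for $\theta=2$.
\end{thm}

Rescaling Theorem~\ref{main}(i) gives a global statement with no growth assumption.

\begin{cor}
If $p\le3$ or $m=1$, every entire minimizer mod$(p)$ satisfies $\int_{B_R}|A_M|^2\,d|M|\le C(n,m,p)R^{n-2}$ for all $R$. In particular, entire minimizing surfaces have total curvature at most $C(m,p)$.
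\end{cor}

For two-sided stable hypersurfaces, an $L^2$ curvature bound comes directly from the stability inequality and is the starting point of \cite{SSY}. That argument is unavailable in higher codimension, and it does not extend directly across the junctions of hypersurfaces mod($p$). Liu \cite{Liu} showed that the bound fails for minimizing integral currents. He observed that a weak $L^2$ bound for $p=2$ follows from the work of Naber and Valtorta \cite{NV20}, and asked whether it is sharp. Lihn's answer combines a Jacobi field estimate with an annular decomposition adapted from a forthcoming manuscript of Chow, Jiang and Naber. We keep his use of Jacobi fields, but need neither that decomposition nor a Reifenberg theorem. Theorem~\ref{gradient} is an analogue of the $L^1$ Hessian estimate for Yang--Mills connections in \cite{NV19}. Our curvature constants come from compactness arguments and are not explicit.

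\subsection{Sketch of the Proof}
A chain mod($p$) carried by the $n$-skeleton of a bounded grid has bounded mass. Comparing $M$ with such chains gives a universal mass bound.

For each regular point $x$, we then go down in scale until $M$ first has $n-1$ approximate translation symmetries, say at radius $r$. We show that $\int_{B_r(x)}|A_M|^2\le Cr^{n-2}$. The delicate case is a hypersurface near a plane of multiplicity $p/2$, where junctions can have arbitrarily small angles. There we use a Bochner-type identity whose boundary terms cancel exactly.

These bounds cannot be summed: around a cone with an $(n-2)$-dimensional spine, $\sum r_j^{n-2}$ diverges logarithmically. We improve them to $C\alpha(x,r)r^{n-2}$, where $\alpha$ measures the failure of $M$ to be such a cone. This is done by extending Lihn's Jacobi field argument across junctions.

The main new step is Theorem~\ref{packing}, which gives $\sum\alpha(x_j,r_j)r_j^{n-2}\le C$. To prove it, we normalize the summands to be probabilities, insert the $j$th mass at $x_j$ at scale $r_j$, and run the heat flow. A lower bound for the Fisher information, with errors summable by the monotonicity formula, controls the entropy of this flow and hence the logarithm of the sum. A renormalized entropy along the heat flow was used for a different problem by De Philippis, Gennaioli, Pigati and Rindler \cite{DGPR}.

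Finally, for $p=2$ we show that where $\alpha$ is small, $|A_M|$ is bounded by a contracting average of itself over other scales. This gives Theorem~\ref{gradient}.

\section{Preliminaries}

Throughout, $N=n+m$ and $k=n-2$. We write $\pi_z$ and $\pi_z^\perp$ for the tangent and normal projections at $z$, and often $A$ for $A_M$. Minimizers have locally finite mass and no boundary mod($p$) in their domain. They induce stationary integral varifolds, and they are compact, also as varifolds, under local mass bounds; see \cite[4.2.26]{Fed} and \cite{DHMS}.

\subsection{The Mass Bound}
The following comparison is in the spirit of the Ahlfors regularity of quasiminimal sets \cite{DS}.

\begin{prop}\label{mass}
For all $n,m,p$, a minimizer mod$(p)$ in $B_8$ satisfies $|M|(B_7)\le C(n,m)\,p$.
\end{prop}
\begin{proof}
Put $v(r)=|M|(B_r)$. For a.e.\ $r\in(7,8)$ the boundary of $M\llcorner B_r$ has mass at most $v'(r)$. The deformation theorem mod($p$) \cite[4.2.26]{Fed}, on a grid of size $\ell\le1$, gives $M\llcorner B_r=P+E+\partial R$. Here $E$ has mass at most $C\ell v'(r)$, and $P$ is a sum of $n$-faces of the grid lying in $B_C$. There are at most $C\ell^{-N}$ such faces, each with multiplicity at most $p/2$. Since $P+E$ is a competitor (after projection onto $\overline B_r$),
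\[
v(r)\le C_0\,p\,\ell^{-m}+C_0\,\ell\,v'(r).
\]
Suppose $v(7)\ge2C_0p$, and take $\ell(r)=(2C_0p/v(r))^{1/m}$. Then $v\le2C_0\ell v'$, that is, $\ell'\le-(2C_0m)^{-1}$ a.e. Since $\ell$ is positive and nonincreasing on $[7,8)$, we get $\ell(7)\ge(2C_0m)^{-1}$. This bounds $v(7)$.
\end{proof}

\subsection{Planes and Books}
Let $\cM$ be one of the classes in Theorem~\ref{main}(i) or Theorem~\ref{stationary}, on arbitrary balls or on $\R^N$. For the class of Theorem~\ref{stationary} we set $p=3$. Each class is closed under translations, dilations and varifold limits. Constants may depend on $\cM$.

A \emph{book} is a stationary sum of $p$ half-planes, called pages, which have a common boundary and do not all lie in one $n$-plane. Pages may be repeated. Their conormals sum to zero, so each has multiplicity less than $p/2$, and there are no books when $p=2$.

A nonzero cone in $\cM$ with $n-1$ translation symmetries is either a book or a plane of multiplicity at most $p/2$. This is clear when the density is below two. For minimizers it is the standard classification of one-dimensional cross-sections (see \cite{DHMSS}). Two rays of opposite orientation must be antipodal, since otherwise a chord shortens them. If all rays have the same orientation, their number is a multiple of $p$, and any $p$ of them form a minimizer and so are balanced. Exchanging rays then shows that there are exactly $p$.

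We use the following known regularity results.

\begin{thm}\label{known}
Let $M_i\to M_\infty$ in $\cM$, and suppose that near $y$ the limit is a plane through $y$ of multiplicity $q$, or a book with $y$ on its axis. For large $i$ the following hold in a fixed neighborhood of $y$.
\begin{itemize}
\item[(a)] For a plane with $q=1$ or $q<p/2$, $M_i$ is a sum of $q$ minimal graphs converging smoothly to the plane.
\item[(b)] For a book, $M_i$ is a sum of $p$ minimal sheets with a common boundary. They are $C^{1,\beta}$ up to the boundary and converge in $C^{1,\beta}$ to the pages, for some $\beta>0$.
\item[(c)] For a plane with $q=p/2\ge2$ (so $m=1$), $M_i$ is the sum of the graphs of functions $u_1\le\dots\le u_q$ whose Lipschitz constants tend to zero. All $q$ graphs meet at each singular point. Such a point is either a junction as in (b), or has a planar tangent cone. The singular points of the second kind form a relatively closed, countably $(n-2)$-rectifiable set.
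\end{itemize}
\end{thm}

Part (a) with $q=1$ is Allard's theorem \cite{All}. Part (b) with $p=3$ is Simon's theorem \cite{Sim}; see also \cite{CES}. For $m=1$, parts (a)--(c) are the three structure theorems of Minter and Wickramasekera \cite{MW} (for (b) see also \cite{DHMSS}), except for the rectifiability, which is due to Skorobogatova \cite{Sko}. In (b) the sheets are in fact smooth up to the boundary and converge smoothly; see Appendix~\ref{app}.

\subsection{Symmetry Defects}
Given $M\in\cM$ in $B_8$, let $\mu=|M|\llcorner B_3$. The mass bound and the monotonicity formula give, for $x\in B_2$ and $r>0$,
\begin{equation}\label{mono}
\mu(B_r(x))\le Cr^n,\qquad \int\frac{|\pi_z^\perp(z-x)|^2}{|z-x|^{n+2}}\,d\mu(z)\le C.
\end{equation}
For $x\in\R^N$ define a quadratic form on $\R^N\times\R$ by
\[
\cQ_{x,r}(v,\lambda)=r^{-n}\int e^{-|z-x|/r}\,\Big|\pi_z^\perp\Big(v+\lambda\frac{z-x}r\Big)\Big|^2\,d\mu(z).
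\]
Let $S(x,r)$ be the matrix of its restriction to $\R^N$, with eigenvalues $s_1\le\dots\le s_N$, and put $s_0=0$. Let $W(x,r)=\cQ_{x,r}(0,1)$, and let $\alpha(x,r)$ be the $(k+1)$st smallest eigenvalue of $\cQ_{x,r}$. By \eqref{mono}, Fubini's theorem and the min-max principle,
\begin{equation}\label{basic}
s_N\le C,\qquad\int_0^\infty W(x,r)\frac{dr}r\le C,\qquad\alpha\le2s_k+2W\qquad(x\in B_2).
\end{equation}
With $t=|x-x'|/r$ and $r'\ge r$, comparing the weights gives
\begin{align}
S(x',r)&\le e^tS(x,r),&\alpha(x',r)&\le e^{3t}\alpha(x,r),\label{center}\\
S(x,r)&\le(r'/r)^nS(x,r'),&\alpha(x,r)&\le(r'/r)^{n+2}\alpha(x,r').\label{scale}
\end{align}
For $\alpha$ we used that a change of center acts on $(v,\lambda)$ by a shear of norm at most $1+t$, while a change of scale multiplies $\lambda$ by $r/r'$. Writing $x-x'=(z-x')-(z-x)$, we also get
\begin{equation}\label{split}
r^{-2}\langle S(x',r)(x-x'),x-x'\rangle\le2e^tW(x,r)+2W(x',r).
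\end{equation}

A \emph{blow-up sequence} consists of $M_i\in\cM$ in $B_8$, points $x_i\in B_2$ and radii $r_i\to0$. We rescale $B_{r_i}(x_i)$ to $B_1$ and pass to a subsequence converging to an entire $M_\infty\in\cM$. By \eqref{mono} the tails are uniformly small, so $\cQ_{x_i,r_i}$ converges to the form $\int e^{-|z|}|\pi_z^\perp(v+\lambda z)|^2\,d|M_\infty|$. We identify $(v,\lambda)$ with the field $v+\lambda z$. Recall that a stationary varifold to which such a field is a.e.\ tangent is invariant under the corresponding translations or dilations.

\section{Weighted Packing Estimate}

\begin{thm}\label{packing}
Let $\eps>0$. Suppose $x_j\in B_2$ and $0<r_j\le1$, the balls $B_{r_j/10}(x_j)$ are disjoint, and $s_{k+1}(x_j,r)\ge\eps$ for all $r\in[r_j,e]$. Then
\[
\sum_j\alpha(x_j,r_j)\,r_j^k\le C(\eps).
\]
If all the radii are equal, then also $\sum_jr_j^k\le C(\eps)$.
\end{thm}

The second assertion is a form of the Minkowski estimate of \cite{NV20}. The only information about $M$ used in the proof is \eqref{mono}. We first prove a matrix lemma, then an inequality for the Fisher information, and finally integrate that inequality over scales.

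\subsection{Truncated Matrices}
For a symmetric matrix $S\ge0$ with $s_{k+1}\ge1$, set
\[
P=\min(S,1),\qquad T=I-P,\qquad h=\min(s_k,1),
\]
where $P$ is obtained by truncating eigenvalues. Every eigenvalue of $S$ below $1$ is at most $h$. Hence
\begin{equation}\label{PT}
P^2\le P\le S,\qquad\|TP\|\le h,\qquad\tr P\ge N-k+h.
\end{equation}

\begin{lem}\label{matrix}
If two such matrices satisfy $e^{-t}S\le S'\le e^tS$, then $e^{-t}h\le h'\le e^th$ and, with $C=C(N)$,
\[
\|P-P'\|\le Cte^{Ct}\sqrt h,\qquad\|T(P-P')T\|\le Cte^{Ct}h.
\]
\end{lem}
\begin{proof}
The first claim follows from min-max. Let $v,v'$ be unit eigenvectors of $S,S'$ with eigenvalues $s,s'$. Since $\pm(S'-S)\le(e^t-1)S$,
\[
|s-s'|\,|v\cdot v'|=|\langle(S'-S)v,v'\rangle|\le te^{2t}\sqrt{ss'}.
\]
Consider the entry $\langle(P-P')v,v'\rangle=(\min(s,1)-\min(s',1))\,v\cdot v'$. It vanishes if $s,s'\ge1$. Its size is at most $te^{2t}\sqrt{hh'}$ if $s,s'<1$. If $s<1\le s'$, then $(1-s)/(s'-s)\le1/s'$, so its size is at most $te^{2t}\sqrt h$. The last case is symmetric. This bounds $P-P'$. Only entries with $s,s'<1$ contribute to $T(P-P')T'$, and
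\[
T(P-P')T=T(P-P')T'-T(P-P')^2.\qedhere
\]
\end{proof}

\subsection{Fisher Information}

\begin{prop}\label{fisher}
There are $\kappa\in(0,1)$ and $C$, depending only on $N$, with the following property. Let $X$ be a random point of a finite set $F\subset\R^N$. For $x\in F$ let $S_x\ge0$ be a symmetric matrix with $s_{k+1}\ge1$, and let $w_x\ge0$. Assume that for all $x,x'\in F$,
\begin{equation}\label{hyp}
S_{x'}\le e^{\kappa|x-x'|}S_x,\qquad\langle S_{x'}(x-x'),x-x'\rangle\le e^{\kappa|x-x'|}w_x+w_{x'}.
\end{equation}
If $G$ is an independent standard Gaussian and $f$ is the density of $Y=X+G$, then
\[
\int\frac{|\nabla f|^2}f\ge N-k+\tfrac12\E h_X-C\,\E w_X.
\]
\end{prop}
\begin{proof}
We use the familiar device of resampling from the posterior. Let $X,X',X''$ be conditionally independent and identically distributed given $Y$, and put $G'=Y-X'$. The pairs $(X,G)$ and $(X',G')$ are exchangeable. Unprimed $S,P,T,h$ are evaluated at $X$ and primed ones at $X'$. Set
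\[
v=X-X'=G'-G,\qquad\bar h=\E h,\qquad\mathcal E=\kappa\bar h+\E w_X.
\]
Constants below are independent of $\kappa$. Let $\Xi$ denote any factor $Ce^{C(|G|+|G'|)}$. Lemma~\ref{matrix} with $t=\kappa|v|$ gives
\begin{equation}\label{small}
\|P-P'\|\le\kappa\,\Xi\sqrt h,\qquad\|T(P-P')T\|+\|T'(P-P')T'\|\le\kappa\,\Xi h.
\end{equation}
Distinguishing which of $|G|,|G'|$ is larger, we see that $\Xi h\le Ce^{C|G|}h+Ce^{C|G'|}h'$. Since $G$ is independent of $X$, and $G'$ of $X'$, it follows that $\E[\Xi h]\le C\bar h$.

We claim that
\begin{equation}\label{Phi}
\E\Phi\le C\mathcal E,\qquad\text{where }\Phi=\langle Pv,v\rangle+\langle P'v,v\rangle.
\end{equation}
Insert $v=T'v+P'v$ in $\langle(P-P')v,v\rangle$. By \eqref{PT} and \eqref{small} we obtain $\Phi\le C\langle S'v,v\rangle+\kappa\Xi h$. As $\Phi$ is symmetric in the two pairs, $\E\Phi\le2\E[\Phi\,1_{|G'|\le|G|}]$. On this event \eqref{hyp} gives $\langle S'v,v\rangle\le e^{2|G|}w_X+w_{X'}$, and independence proves \eqref{Phi}.

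Let $U=P'G'-PG=(P'-P)G+P'v$. Then $\E|U|^2\le C\mathcal E$. We have $\nabla\log f(Y)=-\E[G|Y]$. With $V=\E[PG|Y]$, Jensen's inequality gives $\E|V|^2\le\E\tr P$, so
\begin{equation}\label{dual}
\int\frac{|\nabla f|^2}f\ge2\E[G\cdot V]-\E|V|^2\ge2\E[G\cdot P'G']-\E\tr P=\E\tr P+2\E[G\cdot U].
\end{equation}
We estimate the four terms of
\[
G\cdot U=PG\cdot U+TG\cdot P'v+TG\cdot(P'-P)TG+TG\cdot(P'-P)PG.
\]
The first has expectation $-\frac12\E|U|^2$, because $\E|P'G'|^2=\E|PG|^2$. The second has size at most $|G|\,\|TP'T\|^{1/2}\Phi^{1/2}$, and $\|TP'T\|\le\Xi h$. Its expectation is therefore $O(\sqrt{\bar h\mathcal E})$. The third has expectation $O(\kappa\bar h)$ by \eqref{small}.

In the fourth term we may replace $P'$ by $\bar P(Y)=\E[P'|Y]$. The posterior weight of $x$ given $Y=y$ is proportional to $\mathbb P(X=x)e^{x\cdot y-|x|^2/2}$. Hence
\[
\partial_b\bar P(Y)=\E[P'(X'-X'')_b\,|\,Y]=\E[(P'-P)(X'-X'')_b\,|\,X,Y].
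\]
Conditioning on $X$ and integrating by parts in the last factor $G$, we find
\[
\E[TG\cdot(P'-P)PG]=\E\tr\big(PT(P'-P)\big)+\E\big[TG\cdot(P'-P)P(X'-X'')\big].
\]
Both terms are $O(\mathcal E)$, by \eqref{PT}, \eqref{small} and the bound $\E|P(X'-X'')|^2\le4\E|Pv|^2\le C\mathcal E$.

Altogether $|\E[G\cdot U]|\le C\sqrt\kappa\,\bar h+C\kappa^{-1/2}\E w_X$. We conclude from \eqref{dual} and \eqref{PT} by fixing $\kappa$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{packing}}
We may assume that the family is finite and that each $\alpha_j=\alpha(x_j,r_j)$ is positive. Put $\Sigma=\sum\alpha_jr_j^k$ and $b_j=\alpha_jr_j^k/\Sigma$. Let $\gamma_\sigma$ be the centered Gaussian density with covariance $\sigma^2I$, and let $\chi_j(r)=\min\{1,\log_+(r/r_j)\}$. For $0<r\le e$ define
\[
f(y,r)=\sum_jb_j\chi_j(r)\gamma_{\kappa r}(y-x_j),\qquad g(y,r)=\sum_{j:\ r_j<r<er_j}b_j\gamma_{\kappa r}(y-x_j).
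\]
Then $r\partial_rf=(\kappa r)^2\Delta f+g$ and $\int_0^e\int g\,dy\,\frac{dr}r=1$.

Fix $r>\min r_j$. Apply Proposition~\ref{fisher} to the points $x_j/(\kappa r)$ with $r_j<r$, with probabilities proportional to $b_j\chi_j(r)$, matrices $S(x_j,r)/\eps$, and numbers $w=2W(x_j,r)/(\eps\kappa^2)$. Its hypotheses are \eqref{center} and \eqref{split}. By \eqref{basic} we have $h\ge c\alpha-CW$. By \eqref{center} we have $\int\alpha(y,r)\gamma_{\kappa r}(y-x_j)\,dy\le C\alpha(x_j,r)$. Thus
\begin{equation}\label{FI}
(\kappa r)^2\int\frac{|\nabla f|^2}f\ge(N-k)\int f+c\int\alpha f-\mathcal W(r),\qquad\mathcal W(r)=C\sum_jb_jW(x_j,r).
\end{equation}
Note that $\int_0^e\mathcal W\,dr/r\le C$ by \eqref{basic}.

The centers occurring in $g(\cdot,r)$ are $cr$-separated. By \eqref{center} and \eqref{scale} they satisfy $\alpha_j\le Ce^{3|y-x_j|/r}\alpha(y,r)$ for every $y$. Summing the Gaussians gives
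\begin{equation}\label{source}
g(y,r)\le C\,\Sigma^{-1}r^{k-N}\alpha(y,r).
\end{equation}

Now put $u=r^{N-k}f$ and $H(r)=\int f\log u\,dy$. This function is continuous, vanishes for $r\le\min r_j$, and is $C^1$ off a finite set. Also $H(e)\ge-C$, since $f(\cdot,e)$ is a probability density with bounded second moment. By \eqref{FI} and \eqref{source}, for some $c_1>0$,
\begin{align*}
rH'(r)&=(N-k)\int f-(\kappa r)^2\int\frac{|\nabla f|^2}f+\int g\,(1+\log u)\\
&\le\mathcal W(r)+\int g\,(1+\log u-c_1\Sigma u)\le\mathcal W(r)-\log(c_1\Sigma)\int g.
\end{align*}
The last step is the inequality $1+\log s\le s$. Integrating against $dr/r$ gives $\log(c_1\Sigma)\le C$.

If all $r_j$ equal $t$, repeat the argument with $\alpha(y,r)$ replaced by $1_{[t,et]}(r)$. Then \eqref{source} still holds. So does \eqref{FI}, once $c1_{[t,et]}$ is added to $\mathcal W$. \qed

\section{Local Curvature Estimates}

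This section proves the following estimate.

\begin{thm}\label{local}
There are $0<r_0\le\eps<1$ and $C$ such that, for $M\in\cM$ in $B_8$, $x\in B_2$ and $r\le r_0$,
\[
r^{2-n}\int_{B_r(x)}|A|^2\,d|M|\le
\begin{cases}C&\text{if }s_{n-1}(x,r)\le\eps,\\ C\alpha(x,r)&\text{if }s_{n-1}(x,r)=\eps.\end{cases}
\]
\end{thm}

We treat the cases of Theorem~\ref{known} first and then argue by compactness.

\subsection{Jacobi Fields Across Junctions}
For a single smooth sheet, the next lemma is the estimate of \cite[\S3.2]{Lihn}.

\begin{lem}\label{jacobi}
In cases (a) and (b) of Theorem~\ref{known}, for each small $\sigma>0$ there is $C$ such that, for large $i$, we have $|A_{M_i}|\le C$ in $B_{2\sigma}(y)$ and
\[
\int_{B_\sigma(y)}|A(\pi_z\xi,\cdot)|^2\,d|M_i|\le C\int_{B_{2\sigma}(y)}|\pi_z^\perp\xi|^2\,d|M_i|
\]
for every field $\xi(z)=v+\lambda z$.
\end{lem}
\begin{proof}
The curvature bound follows from smooth convergence. On the $j$th sheet, $Z_j=\pi_z^\perp\xi$ is a Jacobi field. Thus $|\Delta^\perp Z_j|\le|A_j|^2|Z_j|$, and differentiation gives $\nabla^\perp Z_j=-A_j(\pi_z\xi,\cdot)$. Test the Jacobi equation with $\phi^2Z_j$, where $\phi$ is a cutoff, and sum over $j$. This proves the lemma in case (a).

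In case (b) there is also the term $\int_\Gamma\phi^2\sum_jZ_j\cdot\nabla^\perp_{\eta_j}Z_j$. Here $\Gamma$ is the junction, and the outer conormals $\eta_j$ satisfy $\sum\eta_j=0$. Write $\xi=\tau+\xi'$ with $\tau$ tangent and $\xi'$ normal to $\Gamma$. Then $\xi'=c_j\eta_j+Z_j$ with $\sum c_j=0$. If $H_\Gamma$ is the mean curvature vector of $\Gamma$ in $\R^N$, then
\[
A_j(\tau,\eta_j)\cdot Z_j=D_\tau\eta_j\cdot\xi',\qquad A_j(\eta_j,\eta_j)\cdot Z_j=-H_\Gamma\cdot(\xi'-c_j\eta_j),
\]
the second identity by minimality. Summing, and using $c_j^2=|\xi'|^2-|Z_j|^2$, we obtain
\[
\sum_jZ_j\cdot\nabla^\perp_{\eta_j}Z_j=-\sum_jc_j^2\,H_\Gamma\cdot\eta_j=\sum_j|Z_j|^2H_\Gamma\cdot\eta_j.
\]
Smooth convergence bounds $H_\Gamma$ and gives, on each sheet, the uniform trace inequality
\[
\int_\Gamma\phi^2|Z_j|^2\le\delta\int\phi^2|\nabla^\perp Z_j|^2+C_\delta\int_{\spt\phi}|Z_j|^2.
\]
For small $\delta$ the gradient term is absorbed.
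\end{proof}

\subsection{Planes of Multiplicity $p/2$}

\begin{lem}\label{flat}
Let $u_1,\dots,u_q$ be as in Theorem~\ref{known}(c) over a ball $D\subset\R^n$, with Lipschitz constants at most $\eta$. If $\eta\le\eta(n,q)$, then
\[
\int\phi^2|D^2u|^2\le C(n,q)\int|D\phi|^2\qquad\text{for all }\phi\in C_c^\infty(D),
\]
where the left integral omits the projection of the singular set.
\end{lem}
\begin{proof}
Let $\Gamma$ and $\mathcal B$ be the projections of the junctions and of the other singular points. Put $g_j=Du_j$ and $\nu_j=(g_j,-1)/\sqrt{1+|g_j|^2}$. For a $q$-tuple $a$, let $\bar a$ be its mean and $a^\circ=(a_j-\bar a)_j$. Define vector fields
\[
w_0=\sqrt q\,\pi_{\R^n}\bar\nu,\qquad w_j=\frac{|\nu^\circ|}{|g^\circ|}\,g_j^\circ\quad(1\le j\le q),
\]
with $w_1=\dots=w_q=0$ where $g^\circ=0$.

As a function of $g$, the tuple $w$ differs from the linear isometry $g\mapsto(\sqrt q\,\bar g,g^\circ)$ by a map with Lipschitz constant $O(\eta)$. Indeed, $D_{g_j}\nu_j$ is within $O(\eta)$ of the inclusion $\R^n\subset\R^{n+1}$. This settles $w_0$, and gives $\nu^\circ=g^\circ+O(\eta|g^\circ|)$. Consequently $b=|\nu^\circ|-|g^\circ|$ satisfies $|b|\le C\eta|g^\circ|$, and $|D_gb|\le C\eta$ where $g^\circ\ne0$. The claim follows from $w_j-g_j^\circ=b\,g_j^\circ/|g^\circ|$.

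Off $\Gamma\cup\mathcal B$ the $w_j$ are locally Lipschitz. The Hessians $Dg_j$ are symmetric, and their traces are $O(\eta^2|D^2u|)$ by the minimal surface equation. Hence the field $V=\sum_{j=0}^q(D_{w_j}w_j-w_j\Div w_j)$ satisfies $|V|\le C|D^2u|$ and, in distributions on that set,
\begin{equation}\label{bochner}
\Div V=\sum_{j=0}^q\big[\tr\big((Dw_j)^2\big)-(\Div w_j)^2\big]\ge\tfrac12|D^2u|^2.
\end{equation}

We next show that the flux of $V$ does not jump across $\Gamma$. At a junction there are $q$ sheets on each side. Rotating the balancing condition by a right angle in the normal plane of the junction shows that $\bar\nu$ has the same trace from both sides. So do $w_0$ and $|\nu^\circ|^2=q(1-|\bar\nu|^2)$. The latter is positive, since a book is not a plane. Thus the $w_j$ are smooth up to $\Gamma$ from each side. For a unit normal $\mathbf n$ of $\Gamma$,
\[
V\cdot\mathbf n=\sum_{j=0}^q\big[\mathbf n\cdot D_{w_j^\top}w_j-(w_j\cdot\mathbf n)\Div_\Gamma w_j\big],
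\]
where $w_j^\top$ is the part tangent to $\Gamma$. The term $j=0$ depends only on the trace of $w_0$. For $j\ge1$ the field $w_j$ is normal to $\Gamma$, because $u_j-\bar u=0$ there. These terms therefore sum to $-|\nu^\circ|^2\Div_\Gamma\mathbf n$. Both contributions agree on the two sides.

It follows that \eqref{bochner} holds on $D\setminus\mathcal B$. Testing it with $\phi^2$ and using Cauchy--Schwarz proves the lemma when $\spt\phi$ avoids $\mathcal B$. In general, the compact set $\mathcal B\cap\spt\phi$ has $\sigma$-finite $\mathcal H^{n-2}$ measure, and hence zero $W^{1,2}$ capacity. So $\phi$ is a $W^{1,2}$ limit of test functions avoiding $\mathcal B$, and Fatou's lemma applies.
\end{proof}

\subsection{Proof of Theorem~\ref{local}}

\begin{lem}\label{rough}
There are $\eps,C>0$ such that, if $x\in B_2$, $r\le\eps$ and $s_{n-1}(x,r)\le\eps$, then $\int_{B_r(x)}|A|^2\,d|M|\le Cr^{n-2}$, and every tangent cone at a point of $\spt M\cap\overline B_{2r}(x)$ is a plane or a book.
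\end{lem}
\begin{proof}
Otherwise there is a blow-up sequence of counterexamples with $\eps=1/i$ and $C=i$. Its limit is the product of $\R^{n-1}$ with a stationary integral $1$-varifold, which is a locally finite union of segments \cite{AA}. So Theorem~\ref{known} applies at each point of $\spt M_\infty\cap\overline B_2$. Near such a point, and for large $i$, the tangent cones of $M_i$ are planes or books. Moreover $\int|A_{M_i}|^2$ is bounded there by Lemma~\ref{jacobi} or Lemma~\ref{flat}. The supports converge by monotonicity, so a finite covering gives a contradiction.
\end{proof}

\begin{lem}\label{cone}
Suppose a blow-up sequence has $\alpha(x_i,r_i)\to0$ and $\inf_is_{n-1}(x_i,r_i)>0$. Let $E_i$ be the span of the first $n-1$ eigenvectors of $\cQ_{x_i,r_i}$. Along a subsequence,
\[
E_i\to E=\{v+\lambda(z-a):v\in L,\ \lambda\in\R\}
\]
for a point $a$ and an $(n-2)$-dimensional subspace $L$. The limit $M_\infty$ is a nonzero cone with vertex $a$ whose space of translation symmetries is exactly $L$. At each point of $\spt M_\infty\setminus(a+L)$, case (a) or (b) of Theorem~\ref{known} holds.
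\end{lem}
\begin{proof}
The fields in a limit $E$ are tangent to $M_\infty$. Since $s_{n-1}$ stays positive, $M_\infty$ is nonzero and has at most $n-2$ independent translation symmetries. This gives the form of $E$, and shows that $M_\infty$ is a translate of $L\times C_0$ for a two-dimensional cone $C_0$. The link of $C_0$ is a finite geodesic net \cite{AA}, so Theorem~\ref{known} applies off $a+L$.

If case (c) occurred, this net in $S^2$ would contain an arc of multiplicity $p/2$. No page of a book has that multiplicity. The arc would therefore continue to a great circle disjoint from the rest of the net. An open hemisphere contains no nonzero stationary net, so $M_\infty$ would be a plane, which it is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Fix $\eps$ from Lemma~\ref{rough}, which gives the first bound. If the second failed for all $r_0$ and $C$, there would be a blow-up sequence with $s_{n-1}(x_i,r_i)=\eps$ and, after rescaling,
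\begin{equation}\label{contra}
\int_{B_1}|A|^2\,d|M_i|>i\,\alpha_i,\qquad\alpha_i=\alpha(x_i,r_i).
\end{equation}
The first bound forces $\alpha_i\to0$, so Lemma~\ref{cone} applies. The dilation of $M_\infty$ by the factor $\eps$ has $s_{n-1}(0,\eps)\le\eps$. The tangent cones of $M_\infty$ along $a+L$ are neither planes nor books. Hence Lemma~\ref{rough} shows that $a+L$ misses $\overline B_2$.

It follows that every unit field $\xi\in E$ has $|\xi|\ge c>0$ on $\overline B_2$. These fields are tangent to each sheet of $M_\infty$, and the sheets converge smoothly. So for large $i$ and $z\in\reg M_i\cap B_1$, the map $\xi\mapsto\pi_z\xi(z)$ sends $E_i$ onto a hyperplane of $T_zM_i$, with uniformly bounded inverse.

As in \cite[\S3.1]{Lihn}, a trace-free symmetric form is controlled by its values with one argument in a hyperplane, since the only missing entry is determined by the trace. Thus $|A|^2\le C\sum_l|A(\pi_z\xi_l,\cdot)|^2$ for an orthonormal basis $\{\xi_l\}$ of $E_i$. Lemma~\ref{jacobi} and a finite covering now give
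\[
\int_{B_1}|A|^2\,d|M_i|\le C\sum_l\int_{B_2}|\pi_z^\perp\xi_l|^2\,d|M_i|\le C\alpha_i,
\]
with $C$ independent of $i$. This contradicts \eqref{contra}.
\end{proof}

\section{Proof of Main Theorems}

\subsection{The $L^2$ Bounds}
We prove the estimates in Theorems~\ref{main}(i) and~\ref{stationary} together. Take $\eps,r_0$ from Theorem~\ref{local}. For $x\in\reg M\cap B_1$, the function $s_{n-1}(x,r)$ is continuous in $r$ and tends to zero with $r$. Define
\[
\rho(x)=\max\{r\le r_0:s_{n-1}(x,r)\le\eps\}>0.
\]
By Vitali's lemma there are points $x_j$, with $r_j=\rho(x_j)$, such that the balls $B_{r_j}(x_j)$ cover $\reg M\cap B_1$ and the balls $B_{r_j/5}(x_j)$ are disjoint.

Boundedly many indices have $r_j=r_0$, and each contributes at most $C$ by Theorem~\ref{local}. For the others, $s_{n-1}(x_j,r_j)=\eps$ and $s_{n-1}(x_j,r)\ge\eps$ on $[r_j,r_0]$. By \eqref{scale}, $s_{n-1}(x_j,r)\ge(r_0/e)^n\eps$ on $[r_j,e]$. Theorems~\ref{local} and~\ref{packing} give
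\[
\int_{B_1}|A|^2\,d|M|\le C+C\sum_{r_j<r_0}\alpha(x_j,r_j)\,r_j^{n-2}\le C.
\]

\subsection{Counterexamples}
We use complex curves collapsing to a double plane, as Liu \cite{Liu} does for integral currents. Minimality mod($p$) is proved by Morgan's projection method \cite{Mor87}.

Let $m\ge2$, let $\mathcal C$ be a smooth complex curve in $\mathbb C^2$ with coordinates $(u,v)$, and let $M=(\mathcal C\times\R^{n-2})\cap B_8$. Let $\Pi_1,\Pi_2:\R^N\to\mathbb C\times\R^{n-2}$ be the orthogonal projections which keep $u$ and $v$ respectively. By Wirtinger's inequality, applied with both choices of relative orientation, their Jacobians satisfy $J_1+J_2\le1$ on every $n$-plane. Equality holds on $M$.

Suppose that for each $\Pi_l$, almost every point has at most $p/2$ preimages in $M$. The projections preserve orientation, so $\Pi_{l\#}M$ has mass $\int_MJ_l$ mod($p$). A compactly supported $n$-cycle mod($p$) in $\R^n$ vanishes, so every competitor $M'$ has $\Pi_{l\#}M'=\Pi_{l\#}M$. Writing $\mathbf M$ for mass mod($p$), we get
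\[
\mathbf M(M')\ge\mathbf M(\Pi_{1\#}M)+\mathbf M(\Pi_{2\#}M)=\mathbf M(M).
\]
Thus $M$ is minimizing mod($p$).

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $F(\zeta)=\zeta^d-4^{-d}$ and $\mathcal C=\{(u-v)^2=\delta F(u+v)\}$. The zeros of $F$ are simple, so $\mathcal C$ is smooth and embedded. If $\delta>0$ is small and $|u|\le8$, Rouch\'e's theorem gives exactly two solutions $v$ with $|v|<9$. The same holds with $u$ and $v$ exchanged. So $M$ is minimizing mod($p$) for all $p\ge4$, and has mass at most $4\omega_n8^n$.

Near a zero $\zeta_0$ of $F$, put $u-v=\delta w$ and $u+v=\zeta_0+\delta\zeta$. As $\delta\to0$, the rescaled curves converge smoothly to the parabola $w^2=F'(\zeta_0)\zeta$, for which $\int|A|^2=4\pi$. This integral is scale invariant and there are $d$ zeros. Hence $\liminf_{\delta\to0}\int_{B_1}|A_M|^2\,d|M|\ge c(n)d$, and $d$ is arbitrary.
\end{proof}

On $\mathcal C=\{uv=\delta^2\}$ both projections are injective, so $M$ is minimizing for every $p\ge2$. By scaling, $\int_{B_1}|A|^s\ge c\delta^{2-s}$ and $\int_{B_1}|\nabla A|^s\ge c\delta^{2-2s}$. Thus the exponents in Theorems~\ref{main}(i) and~\ref{gradient} are optimal when $m\ge2$.

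Scherk's singly periodic surface has density ratios at most $2$ and infinite total curvature. Shrinking it and taking the product with $\R^{n-2}$ shows that Theorem~\ref{stationary} fails for $\theta=2$.

\subsection{The Gradient Bound}
It remains to prove the bound on $\nabla A$ in Theorem~\ref{gradient}. Let $p=2$. For $x\in B_7$, let $d(x)$ be the supremum of the radii $r\le1$ such that $B_r(x)$ contains no singular point and
\[
|\pi_y-\pi_{y'}|\le|y-y'|/r\qquad\text{for all }y,y'\in\spt M\cap B_r(x).
\]
The function $d$ is $1$-Lipschitz and vanishes exactly on the singular set, which is $|M|$-null. Also $|A|\le C/d$. Interior estimates for Simons' system $\Delta A=A*A*A$ give, at regular points,
\begin{equation}\label{elliptic}
|A|(x)+d(x)|\nabla A|(x)\le Cd(x)^{-n}\int_{B_{d(x)/8}(x)}|A|\,d|M|.
\end{equation}
By Fubini's theorem it suffices to bound $\int_{B_{3/2}}|A|\,d^{-1}\,d|M|$.

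\smallskip
\emph{Step 1: Consequences of the packing estimate.}
There is $\eps_1>0$ such that $s_{n-1}(x,r)\ge\eps_1$ whenever $x\in\spt M\cap B_2$, $r>0$ and $d(x)\le r\le\eps_1$. Otherwise some blow-up limit would have $n-1$ translation symmetries. Its tangent cone at infinity would be a plane of multiplicity one, so by monotonicity it would itself be such a plane. Allard's theorem would then give $d(x_i)/r_i\to\infty$, a contradiction.

For $\delta\le\eps_1$ put
\[
\mathcal G_\delta=\{x\in\reg M\cap B_2:\ d(x)\le\delta,\ \alpha(x,d(x))\le\delta\}.
\]
Cover the regular points of $B_2\setminus\mathcal G_\delta$ with $d\le\delta$ by balls $B_{d(x_j)/2}(x_j)$ centered at such points, with $B_{d(x_j)/10}(x_j)$ disjoint. Theorem~\ref{packing} and \eqref{scale} give $\sum d(x_j)^{n-2}\le C/\delta$. Hence
\begin{equation}\label{bad}
\int_{B_2\setminus\mathcal G_\delta}d^{-2}\,d|M|\le C(\delta).
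\end{equation}
The equal-radius assertion of Theorem~\ref{packing} similarly gives $|M|(B_2\cap\{d\le s\})\le Cs^2$. After rescaling,
\begin{equation}\label{mink}
|M|(B_t(z)\cap\{d\le s\})\le Cs^2t^{n-2}\qquad(z\in B_3,\ t\le\tfrac12,\ s>0).
\end{equation}

\emph{Step 2: An averaging inequality.}
We claim that there is $C=C(n,m)$ with the following property. For each $R\ge10$ there is $\delta\le\min\{\eps_1,1/(12R)\}$ such that
\begin{equation}\label{average}
|A|(x)\le C\int K(x,z)\,|A|(z)\,d|M|(z)\qquad\text{for }x\in\mathcal G_\delta.
\end{equation}
Here, with $r=d(x)$,
\[
K(x,z)=\left(\frac{1_{\{d(z)\le3r/R\}}}{(r+|x-z|)^n}+\frac1{(Rr)^n}\right)1_{\{|x-z|<3Rr,\ d(z)\ge r/(2R)\}}.
\]
It suffices to verify this, for fixed $R$, along a subsequence of any blow-up sequence with $x_i\in\mathcal G_{\delta_i}$, $r_i=d(x_i)$ and $\delta_i\to0$.

By Step 1 and Lemma~\ref{cone}, the limit is a translate of $L\times C_0$. By Morgan's classification \cite{Mor82}, $C_0$ is a union of mutually orthogonal planes of multiplicity one, and there are at least two. Convergence is smooth off the spine $a+L$. Therefore, at points of the supports, the rescaled functions $d$ converge locally uniformly to $\dist(\cdot,a+L)$.

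On the limit plane through the base point $x$, choose coordinates $(\zeta,y)\in\R^2\times\R^{n-2}$ in which the spine is $\{\zeta=0\}$ and $x=(\zeta_0,0)$ with $|\zeta_0|=1$. Put $\sigma=1/R$. Over $\Omega=B_{2R}\cap\{|\zeta|>\sigma\}$, the current $M_i$ contains the graph of a function $u=u_i$ tending smoothly to zero. On this graph $|A|$ is comparable to $|D^2u|$. The minimal surface system and \eqref{elliptic} give
\begin{equation}\label{almost}
|\Delta u|\le o(1)|D^2u|\ \text{ in }\Omega,\qquad\|\Delta u\|_{C^1(B_{1/4}(x))}\le o(1)\int_\Omega|D^2u|.
\end{equation}

We extend $u$ across the spine. Take a partition of unity $\{\varphi_b\}$ on $\R^{n-2}$, at scale $\sigma$, subordinate to balls $B_\sigma(y_b)$ of bounded overlap. (For $n=2$ there is one term.) Let $\ell_b$ be the affine function with the same mean and mean gradient as $u$ on the connected set $U_b=\{\sigma<|\zeta|<2\sigma\}\times B_{2\sigma}(y_b)$. Let $\chi(\zeta)$ be a cutoff at scale $\sigma$, equal to $0$ for $|\zeta|\le5\sigma/4$ and to $1$ for $|\zeta|\ge7\sigma/4$. On $B_R$ set
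\[
\tilde u=\chi u+(1-\chi)\sum_b\varphi_b\ell_b.
\]
Poincar\'e's inequality bounds $\int_{U_b}(\sigma^{-2}|u-\ell_b|+\sigma^{-1}|Du-D\ell_b|)$ by $C\int_{U_b}|D^2u|$. This also controls $\ell_b-\ell_{b'}$ for neighboring indices, so
\begin{equation}\label{extend}
\int_{B_R\cap(\{|\zeta|<2\sigma\}\times B_\sigma(y_b))}|D^2\tilde u|\le C\sum_{|y_{b'}-y_b|<2\sigma}\int_{U_{b'}}|D^2u|.
\end{equation}
Next subtract from $\tilde u$ its affine approximation on $B_R$, cut off at scale $R$, and represent the result as a Newtonian potential. With Poincar\'e's inequality this gives
\[
|D^2\tilde u(x)|\le C\|\Delta\tilde u\|_{C^1(B_{1/4}(x))}+C\int_{B_R}\frac{|\Delta\tilde u(z)|}{(1+|z-x|)^n}\,dz+\frac C{R^n}\int_{B_R}|D^2\tilde u|.
\]
The constants here and in \eqref{extend} do not depend on $R$. Inserting \eqref{almost} and \eqref{extend}, we obtain
\[
|D^2u(x)|\le C\int_{\Omega\cap\{|\zeta|<2\sigma\}}\frac{|D^2u(z)|}{(1+|z-x|)^n}\,dz+\Big(\frac C{R^n}+o(1)\Big)\int_\Omega|D^2u|.
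\]
Since $d\to|\zeta|$ on the graph, this proves \eqref{average} for large $i$.

\smallskip
\emph{Step 3: Absorption.}
For regular $z\in B_3$ we have
\begin{equation}\label{schur}
\int_{\mathcal G_\delta}\frac{K(x,z)}{d(x)}\,d|M|(x)\le\frac C{R\,d(z)}.
\end{equation}
To see this, split the integral into the sets $s/2<d(x)\le s$ with $s$ dyadic, and apply \eqref{mink}. The first term of $K$ contributes at most $Cs^{-1}\sum_{l\ge0}4^{-l}$, and only when $s\ge Rd(z)/3$. The second contributes at most $Cs^{-1}R^{-2}$. Since $d$ is $1$-Lipschitz, it does so only when $s\ge d(z)/(4R)$. Summing over $s$ gives \eqref{schur}.

Let $\phi$ be a Lipschitz cutoff supported in $B_2$ and equal to $1$ on $B_{3/2}$. For $t>0$ set
\[
J(t)=\int_{\{d>t\}}\phi\,|A|\,d^{-1}\,d|M|<\infty.
\]
Where $K(x,z)\ne0$ we have $\phi(x)\le\phi(z)+CR^2d(z)$. Multiply \eqref{average} by $\phi/d$ and integrate over $\mathcal G_\delta\cap\{d>t\}$. Using \eqref{bad} on the complement of $\mathcal G_\delta$, and then \eqref{schur}, we find
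\[
J(t)\le C(\delta)+\frac CR\,J\Big(\frac t{2R}\Big)+CR\int_{B_3}|A|\,d|M|.
\]
By \eqref{mink} and $|A|\le C/d$, the last integral is bounded and $J(t/(2R))\le J(t)+CR^2$. Fix $R$ so that $C/R\le1/2$. Then $J(t)\le C(n,m)$, and letting $t\to0$ proves Theorem~\ref{gradient}. \qed

\appendix
\section{Smooth Convergence at Junctions}\label{app}

Smoothness of $C^{1,\beta}$ junctions of minimal hypersurfaces is known from \cite{KNS,Kru}. We need smooth convergence in Theorem~\ref{known}(b), in any codimension, so we include a proof.

Write the pages as $\{(s,t\eta_j):s\in\R^{n-1},\,t\ge0\}$. The unit vectors $\eta_j\in\R^{m+1}$ sum to zero and are not all parallel. The linear map
\[
\iota:\R^{m+1}\to\bigoplus_j\eta_j^\perp,\qquad\iota(\gamma)=(\gamma-(\gamma\cdot\eta_j)\eta_j)_j,
\]
is therefore injective. Let $\ell$ be a linear left inverse.

The junction of $M_i$ is a graph $\{(s,\gamma(s))\}$, and its sheets are $\{(s,t\eta_j+g_j(s,t)):t\ge\gamma(s)\cdot\eta_j\}$ with $g_j\perp\eta_j$. Extend $g_j$ across the boundary with small $C^{1,\beta}$ norm. By the contraction principle, the equations
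\[
u_j(s,t)=g_j\big(s,\,t+\eta_j\cdot\ell u(s,t)\big)
\]
have a unique solution $u=(u_j)$, which tends to zero in $C^{1,\beta}$. By uniqueness, $u(s,0)=\iota(\gamma(s))$. So the maps $(s,t)\mapsto(s,(t+\eta_j\cdot\ell u)\eta_j+u_j)$ parametrize all the sheets over a fixed half-ball in $\{t\ge0\}$.

The $j$th area element is $1+\eta_j\cdot\ell\partial_tu+\frac12|Du_j|^2+O(|Du|^3)$. The total area is thus $\int\mathcal F(Du)$, where $\mathcal F$ is smooth and
\[
\mathcal F(Du)=p+\tfrac12|Du|^2+O(|Du|^3).
\]
A variation $\varphi$ with $\varphi(s,0)\in\operatorname{im}\iota$ moves the boundaries of all the sheets together. Since the sheets are minimal and their conormals balance, $\int D\mathcal F(Du)\cdot D\varphi=0$ for every such $\varphi$ vanishing near the curved boundary.

Difference quotients of $u$ in the $s$ variables therefore solve a linear divergence-form system whose coefficients are $C^{0,\beta}$-close to those of the Laplacian. The components orthogonal to $\operatorname{im}\iota$ satisfy Dirichlet conditions, and the others satisfy the natural conormal conditions. Schauder estimates show that $D_su\to0$ in $C^{1,\beta}$ on a smaller half-ball. The equation then controls $\partial_t^2u$. Repeating the argument gives $u\to0$ in $C^\infty$ on a fixed smaller half-ball.

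\end{document}
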